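\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\eqnobysec

\title{A short proof of the finite radius property for steady states in scalar gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calogero's theorem on Nordstr\"om--Vlasov equilibria of finite radius is derived from a single differential inequality for the mass function. The particle density is $\Psi(E)F^k$, where $\Psi$ behaves like $(E_0-E)^\mu$ at the cut-off energy $E_0$. The proof covers all $\mu\leq k+3/2$ and needs no restriction on $E_0$. The original statement also admits values $\mu>k+3/2$, but for each of these we construct a counterexample. The theorem is thus proved for exactly those parameters for which it is true.
\end{abstract}

\section{Introduction}
A spherical equilibrium of the Vlasov--Poisson system is usually constructed by prescribing the particle density as a function of the particle energy $E$ and the squared angular momentum $F$. A standard choice is $f=\Psi(E)F^k$, with
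\begin{equation}\label{asym}
\Psi(E)=c(E_0-E)^\mu+O((E_0-E)^{\mu+\delta})\quad\textnormal{as }E\to E_0^-,
\end{equation}
where $c,\delta>0$, and $\Psi=0$ above $E_0$. The potential then obeys an ordinary differential equation, and the main question is whether the matter ends at a finite radius.

For the Vlasov--Poisson and Einstein--Vlasov systems, Rein and Rendall \cite{RR} proved that it does if $k>-1/2$, $\mu>-1$ and $-k-1/2<\mu<k+3/2$. They adapted a phase plane argument of Makino \cite{Ma}. In the Newtonian case, Heinzle, Rendall and Uggla \cite{HRU} reached the endpoint $\mu=k+3/2$ by dynamical systems methods. The simplest treatment of such equilibria known to us is that of Ramming and Rein \cite{RaRe}, for $\mu<k+3/2$. They first exclude that the potential stays away from its cut-off value. They then play two lower bounds on the mass function against each other, one of which uses the monotonicity of the density, and finish by distinguishing two cases for the exponent.

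Calogero \cite{Ca} carried the method of \cite{RR} over to a relativistic scalar theory of gravitation, the Nordstr\"om--Vlasov system. His main result \cite[theorem 3]{Ca} asserts that the steady states satisfying (\ref{asym}) have finite radius whenever
\begin{equation}\label{window}
\mu>-1,\quad k>-\frac{1}{2},\quad \frac{2\mu+1}{\mu+k+5/2}<E_0^2<\frac{2\mu+2k+3}{\mu+k+5/2}.
\end{equation}
(Numbers of statements and equations in \cite{Ca} refer to the arXiv version.)

In this paper we give a shorter proof. We compare the source of the field equation with the \textit{critical} power only, whatever the value of $\mu$. The mass function $m$ of a state of infinite radius then satisfies $rm'\geq Cm^{2k+3}$, which no positive function can do on a half-line. No limit of the potential has to be identified, no monotonicity of the density is used, and there are no cases to distinguish. The endpoint $\mu=k+3/2$ is included and the condition on $E_0$ disappears.

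The assertion of \cite{Ca} cannot be proved in the whole range (\ref{window}), because \textit{it is false whenever $\mu>k+3/2$}. We show this by an explicit construction. Hence the result below contains the original theorem for every triple $(k,\mu,E_0)$ for which that theorem holds.

The ingredients have a history. Once the source is bounded below by a power, the absence of entire positive solutions is a classical phenomenon; see Atkinson's oscillation theorem \cite{At} and the Liouville theorems in \cite{AS}. Our differential inequality is a variant of the elementary arguments of that theory, and we claim no novelty for the nonexistence statement itself. The estimate (\ref{key}) below occurs in \cite{RaRe} with the mass frozen at $r=1$. Bors and Sta\'nczy \cite[section 7]{BS} likewise integrate out to infinity and use the monotonicity of the mass, for a particular relativistic model. Fluid examples showing that the corresponding threshold is sharp are given in \cite{RR,HU}. Our example starts from a weighted form of an explicit solution of Lin and Ni \cite{LN}. None of the results just quoted is used in the proofs.

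Section 2 recalls the equations. In section 3 we prove existence and then the finite radius property, and finally we construct the counterexample, on which the preceding proofs do not depend. Units are those of \cite{Ca}, and $C$ denotes positive constants independent of the radius.

\section{The Nordstr\"om--Vlasov system}
The unknowns are the scalar field $\phi$ and the particle density $f(x,p)\geq0$, where $x,p\in\mathbb{R}^3$. With $r=|x|$, the stationary spherically symmetric system in the Einstein frame reads
\begin{eqnarray}
\frac{1}{r^2}(r^2\phi')'=\rme^{4\phi}\int\frac{\rmd p}{\sqrt{1+p^2}}\,f,\label{field}\\
p\cdot\partial_xf-\frac{\phi'}{r}[(x\cdot p)p+x]\cdot\partial_pf=0.\label{vlasov}
\end{eqnarray}
We require $\phi\in C^1([0,\infty))$. The mass-energy density, the mass and the total energy are
\begin{displaymath}
\rho=\rme^{4\phi}\int\rmd p\,\sqrt{1+p^2}\,f,\quad M=\int\rmd x\,\rho,\quad \mathcal{E}=M+\frac{1}{2}\int\rmd x\,(\phi')^2.
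\end{displaymath}
A steady state has \textit{finite radius} if $\rho(r)=0$ for all large $r$.

Along a characteristic of (\ref{vlasov}), both $\sqrt{1+p^2}$ and $x\wedge p$ have derivative equal to $-\phi'\,(x\cdot p)/r$ times themselves, while $\phi$ has derivative $\phi'\,(x\cdot p)/r$. Therefore
\begin{displaymath}
E=\rme^{\phi}\sqrt{1+p^2},\qquad F=\rme^{2\phi}|x\wedge p|^2
\end{displaymath}
are conserved. Any function of $E$ and $F$ thus solves (\ref{vlasov}) in the sense of being constant on characteristics, and it is a classical solution wherever it is $C^1$.

\section{Stationary spherically symmetric models}
As in \cite{Ca}, we fix $k>-1/2$ and $E_0>0$ and consider
\begin{equation}\label{ansatz}
f=\Psi(E)F^k,\quad 0\leq\Psi\in L^\infty((0,\infty)),\quad \Psi(E)=0\textnormal{ for }E>E_0.
\end{equation}
Unbounded functions $\Psi$, which arise when $\mu<0$ in (\ref{asym}), are treated in remark 1.

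\subsection{Existence of steady states}
\noindent\textit{Step 1. Reduction to one equation}

\noindent Put $q=\rme^\phi p$, so that $|q|^2=E^2-\rme^{2\phi}$ and $F=r^2|q|^2\sin^2\vartheta$, where $\vartheta$ is the angle between $x$ and $q$. In polar coordinates $\rmd q=|q|E\,\rmd E\,\rmd\omega$. With $a_k=2\pi\int_0^\pi\rmd\vartheta\,\sin^{2k+1}\vartheta$ we find
\begin{equation}\label{rho}
\rho(r)=a_kr^{2k}\int_0^{E_0}\rmd E\,\Psi(E)E^2(E^2-\rme^{2\phi(r)})_+^{k+1/2}.
\end{equation}
In the same way, the right hand side of (\ref{field}) equals $r^{2k}G(\phi(r))$, where
\begin{equation}\label{G}
G(y)=a_k\rme^{2y}\int_0^{E_0}\rmd E\,\Psi(E)(E^2-\rme^{2y})_+^{k+1/2}.
\end{equation}
(The value of the positive constant $a_k$ plays no role.) The function $G$ is continuous, bounded and non-negative, and it vanishes for $y\geq\log E_0$. In terms of the mass function $m=r^2\phi'$, the system becomes
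\begin{equation}\label{ode}
\phi'=\frac{m}{r^2},\qquad m'=r^{2k+2}G(\phi),\qquad m(0)=0.
\end{equation}
In particular $m$ and $\phi$ are non-decreasing.

\vspace{0.5cm}
\noindent\textit{Step 2. Global existence}

\noindent The following statement is theorem 2 of \cite{Ca}. We obtain it from one contraction, without a continuation argument.
\begin{Theorem}
For each $\phi_0\in\mathbb{R}$ there is exactly one steady state of the form (\ref{ansatz}) on $[0,\infty)$ with $\phi(0)=\phi_0$.
\end{Theorem}
\noindent\textit{Proof: }Write $G(y)=a_k\rme^{2y}h(\rme^{2y})$. If $\rme^{2\phi_0}\leq s<\tilde s$, the integrand of $h(s)-h(\tilde s)$ is non-negative and is supported in $E\geq\rme^{\phi_0}$. There $\Psi(E)\leq\|\Psi\|_\infty\rme^{-\phi_0}E$, so
\begin{displaymath}
0\leq h(s)-h(\tilde s)\leq C\left[(E_0^2-s)_+^{k+3/2}-(E_0^2-\tilde s)_+^{k+3/2}\right].
\end{displaymath}
Hence $G$ has a Lipschitz constant $L>0$ on $[\phi_0,\infty)$. The problem (\ref{ode}) with $\phi(0)=\phi_0$ is equivalent to
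\begin{displaymath}
\phi(r)=\phi_0+\int_0^r\rmd s\,\Big(1-\frac{s}{r}\Big)s^{2k+1}G(\phi(s)).
\end{displaymath}
For any $\ell>0$, the right hand side maps $\{\phi\in C([0,\ell]):\phi\geq\phi_0\}$ into itself. In the norm $\sup_r\exp(-Lr^{2k+2})|\phi(r)|$ it is a contraction with constant $1/(2k+2)<1$, because
\begin{displaymath}
L\int_0^r\rmd s\,s^{2k+1}\exp(Ls^{2k+2})\leq\frac{\exp(Lr^{2k+2})}{2k+2}.
\end{displaymath}
Since $\ell$ is arbitrary, the theorem follows. $\ \Box$

\subsection{Steady states with finite radius}
Our only further assumption is that, for some $c_1>0$ and $E_1\in(0,E_0)$,
\begin{equation}\label{lower}
\Psi(E)\geq c_1(E_0-E)^{k+3/2}\quad\textnormal{for }E_1<E<E_0.
\end{equation}
This follows from (\ref{asym}) whenever $\mu\leq k+3/2$.
\begin{Lemma}
Assume (\ref{lower}) and let $\phi_0<\log E_0$. Then there is $C>0$ such that
\begin{displaymath}
G(y)\geq C(\log E_0-y)^{2k+3}\quad\textnormal{for }\phi_0\leq y<\log E_0.
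\end{displaymath}
\end{Lemma}
\noindent\textit{Proof: }Let $u=\rme^y$. If $u\geq E_1$, then $E^2-u^2\geq2E_1(E-u)$ for $E\geq u$, and so
\begin{displaymath}
G(y)\geq C\int_u^{E_0}\rmd E\,(E_0-E)^{k+3/2}(E-u)^{k+1/2}=C(E_0-u)^{2k+3}.
\end{displaymath}
Moreover $E_0-u\geq E_1\log(E_0/u)$. The remaining values of $y$ lie in a compact interval on which $G$ is continuous and positive. $\ \Box$

\vspace{0.3cm}
We can now prove the main result.
\begin{Theorem}
Every steady state of the form (\ref{ansatz}) which satisfies (\ref{lower}) has finite radius, finite mass and finite energy. In particular this holds under (\ref{asym}) with $\mu\leq k+3/2$, for every $E_0>0$ and every $\phi_0$.
\end{Theorem}
\noindent\textit{Proof: }Suppose that $\eta=\log E_0-\phi$ is positive on all of $[0,\infty)$. By lemma 1, $m'>0$ and $m>0$ for $r>0$. Since $\eta'=-m/r^2$, while $\eta$ stays positive and $m$ increases,
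\begin{equation}\label{key}
\eta(r)\geq\int_r^\infty\rmd s\,\frac{m(s)}{s^2}\geq\frac{m(r)}{r}.
\end{equation}
Inserting this into lemma 1 gives
\begin{equation}\label{blow}
m'\geq Cr^{2k+2}\eta^{2k+3}\geq C\,\frac{m^{2k+3}}{r}.
\end{equation}
Consequently, for all $r>1$,
\begin{displaymath}
C\log r\leq\int_1^r\rmd s\,\frac{m'(s)}{m(s)^{2k+3}}\leq\frac{m(1)^{-2k-2}}{2k+2},
\end{displaymath}
which is absurd.

Thus $\phi(R)\geq\log E_0$ for some finite $R$. As $\phi$ is non-decreasing, (\ref{rho}) shows that $\rho=0$ on $[R,\infty)$. Finally, $\rho\leq Cr^{2k}$ everywhere and $\phi'=m(R)/r^2$ for $r>R$, so $M$ and $\mathcal{E}$ are finite. $\ \Box$

\begin{Remark}\textnormal{
Theorems 1 and 2 remain true if $\Psi$ is only integrable and bounded on $(0,E_*)$ for each $E_*<E_0$. This covers $-1<\mu<0$. Indeed, $G$ is still bounded and continuous, so the proofs of lemma 1 and theorem 2 are unchanged.}

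\textnormal{For theorem 1 we may assume $\phi_0<\log E_0$, since otherwise $\phi$ is constant. Given $b\in(\phi_0,\log E_0)$, split (\ref{G}) at some $E_*\in(\rme^b,E_0)$. The lower part is Lipschitz on $[\phi_0,b]$ as before, and the upper part is smooth there. Applying the contraction to $G(\min\{y,b\})$ and letting $b\uparrow\log E_0$ gives a unique solution on a maximal interval $[0,R)$ on which $\phi<\log E_0$. If $R<\infty$, then $\phi$ and $m$ have finite limits at $R$, and $\phi(R)=\log E_0$. By monotonicity the only continuation is $\phi'=m(R)/r^2$.}
\end{Remark}

\subsection{Steady states with infinite radius}
It remains to settle the part of (\ref{window}) in which $\mu>k+3/2$. Note that for all such $k$ and $\mu$ there are values of $E_0$ which satisfy (\ref{window}).
\begin{Theorem}
Let $k>-1/2$, $\mu>k+3/2$ and $E_0>0$. Then there is a steady state of the form (\ref{ansatz}), satisfying (\ref{asym}) with $\delta=1$, such that $\rho(r)>0$ for all $r>0$.
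\end{Theorem}
\noindent\textit{Proof: }We first choose the field and then find $\Psi$. Set
\begin{displaymath}
n=\mu+k+\frac{3}{2},\qquad \sigma=2k+2,\qquad \theta=\frac{1}{n-1}.
\end{displaymath}
The assumption on $\mu$ says that $\sigma\theta<1$. Define
\begin{displaymath}
\phi=\log E_0-\eta,\qquad \eta(r)=(1+r^\sigma)^{-\theta}\in(0,1].
\end{displaymath}
Then $m=r^2\phi'=\sigma\theta r^{\sigma+1}(1+r^\sigma)^{-\theta-1}$, and differentiation gives
\begin{displaymath}
m'=r^{2k+2}(A\eta^n+B\eta^{2n-1}),
\end{displaymath}
where $A=\sigma\theta(1-\sigma\theta)>0$ and $B=\sigma^2\theta(1+\theta)>0$. Hence (\ref{ode}) holds provided that
\begin{equation}\label{goal}
G(\log E_0-\eta)=A\eta^n+B\eta^{2n-1}\quad\textnormal{for }0<\eta\leq1.
\end{equation}

Regard $\eta$ as an independent variable and put $z=1-\rme^{-2\eta}$ and $t=1-E^2/E_0^2$. If $\Psi(E)=Et^\nu$ on $[E_0/\rme,E_0]$, with $\nu>0$, then (\ref{G}) gives, for $0<\eta\leq1$,
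\begin{equation}\label{power}
G(\log E_0-\eta)=\gamma_\nu(1-z)z^{\nu+k+3/2},
\end{equation}
where
\begin{displaymath}
\gamma_\nu=\frac{a_k}{2}E_0^{2k+5}\,\frac{\Gamma(\nu+1)\Gamma(k+3/2)}{\Gamma(\nu+k+5/2)}.
\end{displaymath}
We shall superpose these functions with non-negative weights. To this end we use the classical identity
\begin{displaymath}
\frac{z}{2\eta}=\int_0^1\rmd\tau\,(1-z)^\tau=:1-P(z).
\end{displaymath}
For $0\leq\tau\leq1$, every Taylor coefficient of $(1-z)^\tau$ after the constant term is non-positive. So $P$ is a power series with non-negative coefficients, $P(0)=0$, and $P<1$ on $[0,1)$. For $s>0$ we have $\eta^s=(z/2)^s(1-P(z))^{-s}$, and the last factor is again a power series with non-negative coefficients, convergent on $[0,1)$. Therefore
\begin{equation}\label{series}
\frac{A\eta^n+B\eta^{2n-1}}{1-z}=\sum_{j=0}^\infty\left(b_jz^{n+j}+d_jz^{2n-1+j}\right),\quad 0\leq z<1,
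\end{equation}
with $b_j,d_j\geq0$ and $b_0=2^{-n}A>0$. Now define
\begin{displaymath}
\Psi(E)=E\sum_{j=0}^\infty\left(\frac{b_j}{\gamma_{\mu+j}}\,t^{\mu+j}+\frac{d_j}{\gamma_{\mu+n-1+j}}\,t^{\mu+n-1+j}\right)
\end{displaymath}
for $E_0/\rme\leq E\leq E_0$, and $\Psi=0$ elsewhere.

Since $1/\gamma_\nu$ grows only polynomially in $\nu$ and $0\leq t\leq1-\rme^{-2}$, the series converges uniformly, and $\Psi$ is bounded and non-negative. Since $b_0>0$ and $n-1>1$, it satisfies (\ref{asym}) with $\delta=1$. Integrating term by term, (\ref{power}) and (\ref{series}) yield (\ref{goal}). Finally, $\phi<\log E_0$ everywhere and $\Psi>0$ just below $E_0$, so (\ref{rho}) is positive for all $r>0$. $\ \Box$

\vspace{0.3cm}
For instance, $k=0$, $\mu=2$ and $E_0^2=4/3$ satisfy (\ref{window}). Nevertheless $\phi=\log E_0-(1+r^2)^{-2/5}$ is the field of a steady state of infinite radius with these parameters. Together, theorems 2 and 3 show that (\ref{asym}) guarantees a finite radius if and only if $\mu\leq k+3/2$.

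\begin{Remark}\textnormal{
No condition on $E_0$ can affect this conclusion. The map $(f,\phi)\mapsto(\lambda^{-4}f,\phi+\log\lambda)$ sends steady states to steady states and replaces $E_0$ by $\lambda E_0$, while $k$, $\mu$ and the radius are unchanged. The dependence on $E_0$ in (\ref{window}) originates in the equation for the radial pressure $\mathcal{P}$, (3.33) of \cite{Ca}. Differentiating (3.28) of that paper gives
\begin{displaymath}
\mathcal{P}'=-\phi'\,[\rho-(2k+3)\mathcal{P}]+\frac{2k}{r}\mathcal{P},
\end{displaymath}
whereas (3.33) has $\rme^{2\phi}\rho$ in place of the bracket. At the boundary of the matter the two expressions differ by the factor $E_0^2$. Without this factor, the last condition in (\ref{window}) becomes $-k-1/2<\mu<k+3/2$, a range contained in that of theorem 2 and remark 1.}
\end{Remark}

\end{document}
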